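\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ph}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\I}{\mathrm{Id}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of non-uniqueness of continuous entropy solutions]
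{A short proof of non-uniqueness of continuous entropy solutions to the isentropic compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giri and Kwon proved that, on the three-dimensional torus, every smooth positive initial density admits infinitely many entropy solutions of the isentropic Euler equations with a common initial momentum, a smooth density, and a momentum of class $C^\beta$, $\beta<1/7$. We give a short and self-contained proof. The corrections are Mikado flows with constant weights which move along straight lines, and the induction involves only first derivatives. The same argument allows one to prescribe any smooth positive density of constant mass and any smooth rate of energy dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\in(0,\infty)$ and $\T^3=\R^3/\Z^3$.\footnote{The equations are invariant under a simultaneous dilation of $t$ and $x$, and $T$ is arbitrary, so the length of the period plays no role.} The density $\varrho>0$ and the momentum $m=\varrho u$ of an isentropic inviscid gas evolve on $[0,T]\times\T^3$ according to
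\begin{equation}\label{eqn.CE}
\begin{dcases}
\pa_t\varrho+\div m=0\\
\pa_t m+\div\left(\frac{m\otimes m}{\varrho}\right)+\na p(\varrho)=0,
\end{dcases}
\end{equation}
where the pressure law $p$ is given. We write $P(\varrho)$ for the internal energy per unit volume, so that $\varrho P'(\varrho)=P(\varrho)+p(\varrho)$. A bounded weak solution of \eqref{eqn.CE} is an {\it entropy solution} if the distribution $\cD$ defined by the energy balance
\begin{equation}\label{eqn.energy}
\pa_t\left(\frac{|m|^2}{2\varrho}+P(\varrho)\right)
+\div\left(\frac m\varrho\left(\frac{|m|^2}{2\varrho}+P(\varrho)+p(\varrho)\right)\right)=-\cD
\end{equation}
is nonnegative. The case $\cD=0$ is the {\it energy equality}.

For $p'>0$, a classical solution is unique among entropy solutions as long as it exists \cite{Dafermos}. In general, however, the sign of $\cD$ does not determine the evolution. De Lellis and Sz\'ekelyhidi \cite{DLSz10} found bounded data with infinitely many entropy solutions. Later works reached regular initial densities \cite{Ch14}, Lipschitz and smooth data \cite{CDLK15,CKMS21}, and dense sets of data (see \cite{BM26} and its references). These constructions take place in $L^\infty$. Giri and Kwon showed that uniqueness also fails among continuous solutions, and the purpose of this note is to give a simpler proof of their theorem.

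\begin{thm}[{\cite[Theorem 1.1]{GK22}}]\label{thm}
Let $0\le\beta<1/7$ and $\varepsilon_0>0$. Let $\varrho_0\in C^\infty(\T^3)$ satisfy $\varrho_0\ge\varepsilon_0$, and let $p\in C^\infty([\varepsilon_0,\infty))$. Then \eqref{eqn.CE} has infinitely many weak solutions with $\varrho\in C^\infty([0,T]\times\T^3)$ and $m\in C^\beta([0,T]\times\T^3)$ which satisfy the energy equality, have initial density $\varrho_0$, and have the same initial momentum.
\end{thm}

We obtain it as the case $\varrho(t,\cdot)=\varrho_0$, $\cD=0$ of the following statement. The extra generality affects only the first step of the iteration.

\begin{thm}\label{thm.general}
Let $\beta$, $\varepsilon_0$ and $p$ be as in Theorem \ref{thm}. Let $\varrho,\cD\in C^\infty([0,T]\times\T^3)$, where $\varrho\ge\varepsilon_0$ and $\int_{\T^3}\varrho\,dx$ is independent of time. Then there are uncountably many $m\in C^\beta([0,T]\times\T^3)$, all equal at $t=0$, for which \eqref{eqn.CE} and \eqref{eqn.energy} hold in the sense of distributions.
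\end{thm}

\begin{rem}
The choice $\cD=1$ gives continuous solutions with a strict entropy inequality, which is the second result of \cite{GK22}. The choice $\varrho\equiv1$ gives incompressible Euler flows with constant pressure.
\end{rem}

The proof in \cite{GK22}, which to our knowledge is the only one so far, belongs to the family of convex integration schemes initiated in \cite{DLSz13}. For the incompressible equations, Isett \cite{Is22} brought the local energy balance into such a scheme by introducing a current error, cancelled by cubic interactions. De Lellis and Kwon \cite{DLK22} reached the exponent $1/7$ with the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaSz17}, and \cite{GK22} is the compressible version of their argument. Among later developments we mention an extension to the Euler--Maxwell system \cite{MQ23}, the exponent $1/3$ in the $L^3$ scale for incompressible flows \cite{GKN23}, and the H\"older exponent $1/3$ for \eqref{eqn.CE} without the entropy inequality \cite{MQ26}.

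We keep the architecture of \cite{DLK22,GK22}. The relaxed system, the Mikado flows with prescribed second and third moments, the sizes of the space-time cells, the separation of tubes by shifts, and the bifurcation by a change of sign are all taken from those papers. The device of carrying a positive isotropic stress through the iteration comes from \cite{GK22}. The simplification has three sources.

\begin{enumerate}
\item {\it All coefficients can be frozen.} Since the pressure is prescribed, the momentum equation shows that the acceleration of an approximate solution is small. Trajectories are then straight within a cell, up to an error which the exponent $1/7$ tolerates (Lemma \ref{lem:cell}). We therefore use in each cell one Mikado flow with constant weights and a constant drift. No derivative is lost, so that flow maps, mollifications and commutator estimates are not needed.

\item {\it The new errors are algebraic.} In the frame of a cell, an explicit differential operator turns a Mikado flow, together with its momentum and energy fluxes, into a compactly supported exact solution of the linear conservation laws (Lemma \ref{lem:loc}). This replaces the inverse divergence operator, the microlocal lemma and the corrections of spatial averages in \cite{GK22}.

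\item {\it The first amplitude can be large.} The pressure is then a small perturbation of the isotropic stress, and the proof of Theorem \ref{thm} starts from the momentum $0$.
\end{enumerate}

These devices have precedents. Frozen coefficients and waves localized by a potential are the basis of the $L^\infty$ theory \cite{DLSz09}, and Gebhard and Kolumb\'an \cite{GeKo22} and Markfelder \cite{Ma23} included the energy balance in the linear system of that theory. Phases with a locally constant drift appear in \cite{DLSz13}, and recently in \cite{Adm26}. Spatially localized H\"older corrections appear in \cite{IsOh16}. Our point is that these elementary tools already give the full range $\beta<1/7$. No result of the papers above is used in the proof.

\section{Outline of the proof}

Fix $\varrho$, $p$ and $\cD$ as in Theorem \ref{thm.general}. Set $h=P'(\varrho)$, which is a smooth function of $(t,x)$ with $\na p(\varrho)=\varrho\na h$. For a matrix field $S$ we write $(\div S)_i=\pa_jS_{ij}$ and
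\[
S^\sharp=S+\tfrac12(\tr S)\,\I .
\]

\begin{defn}\label{def.ER}
Let $m$ and $\ph$ be smooth vector fields and $R$ a smooth symmetric matrix field on $[0,T]\times\T^3$. With $u=m/\varrho$, define the momentum flux and the energy flux by
\begin{equation}\label{def.flux}
\Pi=\varrho u\otimes u+R,\qquad F=\left(\tfrac12|u|^2+h\right)m+R^\sharp u+\ph .
\end{equation}
We call $(m,R,\ph)$ an {\it Euler-Reynolds flow} with dissipation $\cD$ if
\begin{equation}\label{app.eq}
\pa_t\varrho+\div m=0,\qquad
\pa_tm+\div\Pi+\na p(\varrho)=0,\qquad
\pa_t\left(\tfrac12\tr\Pi+P(\varrho)\right)+\div F=-\cD .
\end{equation}
\end{defn}

This is the relaxed system of \cite{GK22} in different variables. When the {\it Reynolds stress} $R$ and the {\it current} $\ph$ vanish, it reduces to \eqref{eqn.CE}--\eqref{eqn.energy}. Note that $(m,R,\ph)$ and $(m,\Pi,F)$ determine each other pointwise, and that \eqref{app.eq} is an inhomogeneous linear system for $(m,\Pi,F)$.

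\subsection{Induction scheme}

Given integers $M\ge2$ and $L\ge3M^2$, we set
\[
N=M^2L^3,\qquad \eta=\frac1{MN}=\frac1{M^3L^3},\qquad K=M^6L^7 .
\]
At the step $q\ge0$, the amplitude of the correction, the size of a cell and its lifetime are
\[
a_q=a_0L^{-q},\qquad \mu_q=\mu_0K^{-q},\qquad \tau_q=\mu_q/a_q ,
\]
and the correction oscillates at frequency $N/\mu_q$. Here $a_0>0$, and $\mu_0$ is the reciprocal of an integer, so small that
\begin{equation}\label{con.mu}
12\mu_0<1,\qquad 6\tau_0\le T,\qquad
(1+4Ma_0)\,\tau_0\left(\norm{\varrho}_{C^1}+a_0^{-2}\norm{h}_{C^1}\right)\le\eta .
\end{equation}
Norms of functions of $(t,x)$ are always taken in space and time, on $[0,T]\times\T^3$.

Given an Euler-Reynolds flow $(m_q,R_q,\ph_q)$, we set $u_q=m_q/\varrho$ and measure first derivatives by the pointwise quantity
\[
[g]_q=\tau_q|D_{t,q}g|+\mu_q|\na g|,\qquad D_{t,q}=\pa_t+u_q\cdot\na .
\]
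The inductive estimates are the following, at every point of $[0,T]\times\T^3$:
\begin{align}
|u_q|&\le M(3a_0-2a_q), & \mu_q|\na u_q|&\le\eta a_q, \label{est.u}\\
|R_q-a_q^2\,\I|&\le a_q^2/M, & [R_q]_q&\le\eta a_q^2, \label{est.R}\\
|\ph_q|&\le a_q^3/M, & [\ph_q]_q&\le\eta a_q^3. \label{est.ph}
\end{align}

\begin{prop}[Inductive proposition]\label{p:ind}
There is an integer $M\ge2$, depending only on $\min\varrho$ and $\max\varrho$, such that the following holds for all $L\ge3M^2$, $a_0>0$ and $\mu_0$ as in \eqref{con.mu}. If $(m_q,R_q,\ph_q)$ is an Euler-Reynolds flow satisfying \eqref{est.u}--\eqref{est.ph}, then there is an Euler-Reynolds flow $(m_{q+1},R_{q+1},\ph_{q+1})$ with the same dissipation which satisfies \eqref{est.u}--\eqref{est.ph} for $q+1$, and
\begin{equation}\label{cauchy}
|m_{q+1}-m_q|+N^{-1}[m_{q+1}-m_q]_q\le Ma_q .
\end{equation}
\end{prop}

We call such a flow a {\it successor} of $(m_q,R_q,\ph_q)$. Non-uniqueness comes from the freedom in choosing it.

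\begin{prop}[Bifurcating inductive proposition]\label{p:bif}
The constant $M$ in Proposition \ref{p:ind} can be chosen so that each flow $(m_q,R_q,\ph_q)$ considered there can be assigned two successors $(m^\pm_{q+1},R^\pm_{q+1},\ph^\pm_{q+1})$ with the following properties.
\begin{enumerate}
\item[(i)] $\norm{m_{q+1}^+-m_{q+1}^-}_{C^0}\ge a_q/M$.
\item[(ii)] If two flows at step $q$, possibly identical, agree at $t=0$, then all their assigned successors agree at $t=0$.
\end{enumerate}
\end{prop}

\begin{rem}
The exponent $1/7$ can be read off from the parameters, if we ignore powers of $M$. One step reduces the errors by the factor $N$, and the current has to decrease by $L^3$; hence $N\sim L^3$. Tubes in neighboring cells stay apart if $\eta\lec 1/N$. The new velocity gradient has size $Na_q/\mu_q$, so that \eqref{est.u} requires $K\sim NL/\eta\sim L^7$.
\end{rem}

\subsection{Construction of a starting tuple}\label{sec:start}

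In the setting of Theorem \ref{thm} one may simply take
\[
m_0=0,\qquad R_0=\big(a_0^2-p(\varrho_0)\big)\I,\qquad \ph_0=0 .
\]
In general, let $\Delta^{-1}$ be the inverse of the Laplacian on mean-zero functions on $\T^3$. Since $\pa_t\varrho$ has zero mean, we can put $g=\Delta^{-1}\pa_t^2\varrho-p(\varrho)+\zeta(t)$. We choose the smooth function $\zeta$, by an integration in time, so that $\pa_t(\frac32g+P(\varrho))+\cD$ has zero mean for each $t$. Then
\[
m_0=-\na\Delta^{-1}\pa_t\varrho,\qquad \Pi_0=(a_0^2+g)\I,\qquad
F_0=-\na\Delta^{-1}\left(\pa_t\left(\tfrac32g+P(\varrho)\right)+\cD\right)
\]
solve \eqref{app.eq}, and we define $R_0$ and $\ph_0$ by \eqref{def.flux}. The fields $u_0$, $R_0-a_0^2\,\I$ and $\ph_0+\frac52a_0^2u_0$ do not depend on $a_0$. Hence, for given $M$, the left column of \eqref{est.u}--\eqref{est.ph} holds for $q=0$ when $a_0$ is large. Once $M$, $L$ and $a_0$ are fixed, the right column and \eqref{con.mu} hold when $\mu_0$ is small.

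\subsection{Proof of Theorems \ref{thm} and \ref{thm.general}}

Take $M$ from Propositions \ref{p:ind} and \ref{p:bif}. Since $7\beta<1$, we can fix $L\ge3M^2$ with $K^\beta=M^{6\beta}L^{7\beta}<L$. Then choose $a_0$, $\mu_0$ and $(m_0,R_0,\ph_0)$ as in Section \ref{sec:start}. By Proposition \ref{p:bif}, every infinite sequence of signs determines a sequence of Euler-Reynolds flows $(m_q,R_q,\ph_q)$.

From \eqref{cauchy} and $|u_q|\le3Ma_0$ we get $\norm{m_{q+1}-m_q}_{C^1}\le Ca_q/\mu_q$, where $C$ denotes constants independent of $q$. Interpolating with $\norm{m_{q+1}-m_q}_{C^0}\le Ma_q$ gives
\[
\norm{m_{q+1}-m_q}_{C^\beta}\le Ca_q\mu_q^{-\beta}\le C\,(K^\beta/L)^q .
\]
Thus $m_q$ converges in $C^\beta([0,T]\times\T^3)$ to some $m$. Since $R_q$ and $\ph_q$ tend to zero uniformly, we can pass to the limit in the weak form of \eqref{app.eq}, including the boundary terms at $t=0$ and $t=T$. Therefore $(\varrho,m)$ solves \eqref{eqn.CE} and \eqref{eqn.energy}.

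By (ii) and induction, $m(0,\cdot)$ does not depend on the signs. If two sequences of signs first differ in the passage from $q$ to $q+1$, then by (i) and \eqref{cauchy} their limits $m$ and $\tilde m$ satisfy
\[
\norm{m-\tilde m}_{C^0}\ge\frac{a_q}M-2M\sum_{j>q}a_j=a_q\left(\frac1M-\frac{2M}{L-1}\right)>0 .
\]
So different sequences give different solutions. This proves Theorem \ref{thm.general}, and with it Theorem \ref{thm}. \qed

\section{Construction of the momentum correction}\label{sec:correction}

From now on we fix a flow $(m_q,R_q,\ph_q)$ as in Proposition \ref{p:ind}. We drop the index $q$ and keep the index $q+1$; thus $a=a_q$, $u=u_q$, $D_t=D_{t,q}$, $[g]=[g]_q$, and so on. {\it The constants implicit in $\lec$ depend only on $\min\varrho$ and $\max\varrho$.} In particular, they are independent of $M$, $L$, $a_0$, $\mu_0$ and $q$. We will ask finitely many times that $M$ be large compared with such constants, keeping in mind that $\eta\le1/N\le1/M$.

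\subsection{Mikado flows}

We use the nine directions
\[
\cF_R=\{e_i\pm e_j:1\le i<j\le3\},\qquad \cF_\ph=\{e_1,e_2,e_3\}.
\]
If $l$ and $l'$ are closed straight lines in $\T^3$, the difference set $l-l'$ is a smooth image of a two-dimensional torus, hence a compact null set. A generic translate of $l'$ therefore misses $l$, and we can fix pairwise disjoint closed lines $l_f$ with directions $f\in\cF_R\cup\cF_\ph$. Let $\Gamma$ be their union. As $\Gamma-\Gamma$ is also a compact null set, we can fix $r>0$ so small that the $r$-neighborhoods of the $l_f$ are disjoint solid tubes and
\begin{equation}\label{con.r}
\big|\{\xi\in\T^3:\dist(\xi,\Gamma-\Gamma)\le3r\}\big|<10^{-6}.
\end{equation}
We denote the mean over $\T^3$ by $\langle\cdot\rangle$. The next lemma is a variant of the constructions in \cite{DaSz17,DLK22}. We do not need any smoothness of $W^\pm$ with respect to $A$ and $b$.

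\begin{lem}\label{lem:mikado}
There is an absolute constant $\delta>0$ such that, for every symmetric matrix $A$ and every $b\in\R^3$ with $|A-\I|+|b|\le\delta$, there are $W^\pm\in C^\infty(\T^3;\R^3)$ with $\max|W^+-W^-|\ge1$ and the following properties. Each $W\in\{W^+,W^-\}$ is supported in the open $r$-neighborhood of $\Gamma$ and satisfies $\norm{W}_{C^4}\lec1$. The fields $W$, $W\otimes W$ and $|W|^2W$ are divergence-free, and
\[
\langle W\rangle=0,\qquad\langle W\otimes W\rangle=A,\qquad\langle|W|^2W\rangle=b .
\]
\end{lem}

\begin{proof}
For each direction $f$, fix a smooth mean-zero function $\psi_f$, supported in the tube around $l_f$, with $f\cdot\na\psi_f=0$. For $f\in\cF_R$ we take an odd profile on the cross-section, so that $\langle\psi_f^3\rangle=0$, and normalize it by $\langle\psi_f^2\rangle=1$. For $f\in\cF_\ph$ we take a tall narrow bump minus a low wide bump of the same integral, and normalize it by $\langle\psi_f^3\rangle=1$.

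The six matrices $f\otimes f$, $f\in\cF_R$, are a basis of the symmetric matrices, and their sum is $4\,\I$. Hence, if $\delta$ is small,
\[
A-\sum_{i=1}^3|b_i|^{2/3}\langle\psi_{e_i}^2\rangle\,e_i\otimes e_i=\sum_{f\in\cF_R}\gamma_f\,f\otimes f
\qquad\text{with }\ \tfrac18\le\gamma_f\le1 .
\]
Using real cube roots, set
\[
W^\pm=\sum_{i=1}^3b_i^{1/3}\psi_{e_i}e_i\pm\sum_{f\in\cF_R}\gamma_f^{1/2}\psi_ff .
\]
The nine summands have disjoint supports. So $W$, $W\otimes W$ and $|W|^2W$ are linear combinations of the divergence-free fields $\psi_ff$, $\psi_f^2f\otimes f$ and $\psi_f^3f$, respectively, and they have the stated means. Finally, $\langle|W^+-W^-|^2\rangle=8\sum_f\gamma_f\ge1$.
\end{proof}

\subsection{Cells and drift}

The {\it cell} based at $z_*=(t_*,x_*)\in[0,T]\times\T^3$ is the compact set
\[
Q(z_*)=\left\{\big(t,\ x_*+(t-t_*)u(z_*)+\mu y\big):\ t\in[0,T],\ |t-t_*|\le6\tau,\ y\in[-6,6]^3\right\}.
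\]
It is a cube which moves with constant velocity. The following lemma allows us to freeze all the coefficients on it.

\begin{lem}\label{lem:cell}
Let $Z=(\varrho,\ h/a^2,\ u/a,\ R/a^2,\ \ph/a^3)$. If $M$ is large, then $[Z]\lec\eta$ everywhere, and $|Z-Z(z_*)|\lec\eta$ on $Q(z_*)$ for every $z_*$.
\end{lem}

\begin{proof}
The sequences $\tau_q$ and $\tau_qa_q^{-2}$ decrease, and $|u|+a\le4Ma_0$. Hence \eqref{con.mu} gives $[\varrho]\le\eta$ and $[h]\le\eta a^2$. By the first two equations in \eqref{app.eq},
\[
D_tu=-\na h-\varrho^{-1}\div R,\qquad\text{so that}\qquad
\tau|D_tu|\lec\frac\mu a\big(|\na h|+|\na R|\big)\lec\eta a .
\]
Together with \eqref{est.u}--\eqref{est.ph}, this proves $[Z]\lec\eta$.

Let $\omega$ be the maximum of $|Z-Z(z_*)|$ on $Q(z_*)$. On this cell $|u-u(z_*)|\le\omega a$, and therefore
\[
\tau\big|(\pa_t+u(z_*)\cdot\na)Z\big|+\mu|\na Z|\lec\eta(1+\omega).
\]
Any point of the cell is reached from $z_*$, within the cell, by moving with velocity $u(z_*)$ for a time at most $6\tau$ and then along a spatial segment of length at most $6\sqrt3\mu$. It follows that $\omega\lec\eta(1+\omega)$. For large $M$ this gives $\omega\lec\eta$.
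\end{proof}

We use a finite family of cells, indexed by the pairs $I=(k,j)$ with $k\in\Z$, $-5\le k\le T/\tau$, and $j\in(\Z/\mu^{-1}\Z)^3$. We set
\[
t_I=\max\{k\tau,0\},\qquad x_I=\mu j,\qquad z_I=(t_I,x_I),\qquad v_I=u(z_I),\qquad Q_I=Q(z_I).
\]
We call $I$ {\it initial} if $k<0$. Since $12\mu<1$, we can introduce coordinates $(s,y)$ on $Q_I$ by
\begin{equation}\label{def.coord}
t=(k+s)\tau,\qquad x=x_I+(t-t_I)v_I+\mu y,\qquad y\in[-6,6]^3 .
\end{equation}
With $D_I=\pa_t+v_I\cdot\na$, we have $\pa_s=\tau D_I$ and $\na_y=\mu\na$. By Lemma \ref{lem:cell}, $|u-v_I|\lec\eta a$ on $Q_I$. Consequently
\begin{align}
[g]&\lec|\na_{s,y}\,g| &&\text{on }Q_I,\text{ for any smooth }g, \label{est.coord}\\
|v_I-v_J|&\lec\eta a &&\text{if }Q_I\cap Q_J\neq\emptyset. \label{est.drift}
\end{align}

\begin{lem}\label{lem:overlap}
If $M$ is large, each $Q_I$ meets $Q_J$ for fewer than $10^6$ indices $J$.
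\end{lem}

\begin{proof}
Let $(t,x)\in Q_I\cap Q_J$. Then $|t_I-t_J|\le12\tau$, which leaves at most $30$ values for the first component of $J$. Moreover, for some $y,y'\in[-6,6]^3$,
\[
x_J=x_I+(t_J-t_I)v_I+\big((t-t_J)(v_I-v_J)+\mu(y-y')\big).
\]
By \eqref{est.drift}, each coordinate of the last bracket is at most $13\mu$ in absolute value. For given $t_J$, this leaves at most $27^3$ values for $x_J$. Finally, $30\cdot27^3<10^6$.
\end{proof}

\subsection{Partition of unity and shifts}

The stress is cancelled by a quadratic expression and the current by a cubic one. A single cutoff serves both purposes if we allow it to change sign.

\begin{lem}\label{lem:cutoff}
There are $\chi\in C_c^\infty((0,6))$ and $c>0$ such that
\[
\sum_{k\in\Z}\chi(s-k)^2=1,\qquad\sum_{k\in\Z}\chi(s-k)^3=c\qquad\text{for all }s\in\R .
\]
\end{lem}

\begin{proof}
Take $\theta\in C_c^\infty((0,2))$ with $\theta\ge0$ and $\sum_k\theta(s-k)^2=1$. The function $g(s)=\sum_k\theta(s-k)^3$ is positive and $1$-periodic. Fix $0<c<\min g$, and define the smooth $1$-periodic functions $\alpha_1=(c/g)^{1/3}$ and $\alpha_2=((1-\alpha_1^2)/2)^{1/2}$. Put
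\[
\chi(s)=\alpha_1(s)\theta(s)+\alpha_2(s)\theta(s-2)-\alpha_2(s)\theta(s-4).
\]
The three terms have disjoint supports, so the two sums equal $\alpha_1^2+2\alpha_2^2=1$ and $\alpha_1^3g=c$.
\end{proof}

Let $X(s,y)=\chi(s)\chi(y_1)\chi(y_2)\chi(y_3)$. We define $\chi_I=X(s,y)$ on $Q_I$, in the coordinates \eqref{def.coord}, and $\chi_I=0$ elsewhere. This is a smooth function on $[0,T]\times\T^3$. Although the cells move with different velocities, the $\chi_I$ nearly retain the two identities above.

\begin{lem}\label{lem:partition}
We have $\big|\sum_I\chi_I^2-1\big|+\big|\sum_I\chi_I^3-c^4\big|\lec\eta$.
\end{lem}

\begin{proof}
Fix $z=(t,x)$. For $I=(k,j)$ and $v\in\R^3$, let
\[
\chi_I^v=\sum_{j'\in\Z^3,\ j'\equiv j}X\left(\frac t\tau-k,\ \frac{x-(t-t_I)v}\mu-j'\right),
\]
where the congruence is modulo $\mu^{-1}$. Then $\chi_I(z)=\chi_I^{v_I}$. If the same $v$ is used for all $I$, then summing first in $j$ and then in $k$ gives $\sum_I(\chi_I^v)^2=1$ and $\sum_I(\chi_I^v)^3=c^4$, with at most $6^4$ nonzero terms. Take $v=u(z)$. If $\chi_I^v\ne0$ then $z_I\in Q(z)$, and if $\chi_I(z)\neq0$ then $z\in Q_I$. In both cases $|t-t_I|\le6\tau$, and $|v-v_I|\lec\eta a$ by Lemma \ref{lem:cell}. Hence $|\chi_I(z)-\chi_I^v|\lec\eta a\tau/\mu=\eta$. By Lemma \ref{lem:overlap}, the number of such $I$ is bounded by an absolute constant.
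\end{proof}

Given a shift $\sigma_I\in\T^3$, we define the phase
\[
\xi_I(t,x)=\frac N\mu\big(x-x_I-(t-t_I)v_I\big)+\sigma_I\in\T^3 .
\]
It is well defined because $N/\mu$ is an integer, and it equals $Ny+\sigma_I$ on $Q_I$.

\begin{lem}\label{lem:shifts}
If $M$ is large, the shifts can be chosen so that, for $I\ne J$, there is no point of $Q_I\cap Q_J$ at which both $\xi_I$ and $\xi_J$ lie in the $r$-neighborhood of $\Gamma$. The shifts of the initial indices can be chosen to depend only on $u(0,\cdot)$.
\end{lem}

\begin{proof}
Suppose that $Q_I\cap Q_J\neq\emptyset$. The difference $\xi_I-\xi_J$ is independent of $x$, and by \eqref{est.drift} it moves with speed
\[
\frac N\mu|v_I-v_J|\lec\frac{N\eta}\tau=\frac1{M\tau}.
\]
For large $M$, it therefore varies by at most $r$ on $Q_I\cap Q_J$. If both phases lie in the $r$-neighborhood of $\Gamma$ at some point, then $\dist(\xi_I-\xi_J,\Gamma-\Gamma)\le2r$ there. So it suffices to arrange that
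\[
\dist(\xi_I-\xi_J,\Gamma-\Gamma)>3r\qquad\text{at one chosen point of }Q_I\cap Q_J .
\]
We select the shifts one at a time. When we come to $\sigma_I$, each earlier $J$ with $Q_I\cap Q_J\neq\emptyset$ excludes a set of measure less than $10^{-6}$, by \eqref{con.r}. By Lemma \ref{lem:overlap}, these sets do not cover $\T^3$.

For an initial index, $Q_I$ and $\xi_I-\sigma_I$ are determined by $v_I=u(0,x_I)$. To obtain the last assertion, we treat the initial indices first, and fix one admissible choice of their shifts for each value of the list $(v_I)_{I\text{ initial}}$.
\end{proof}

\subsection{Localization of stationary fields}

In this subsection $\na$, $\div$ and $\Delta$ act on the variable $y$.

\begin{lem}\label{lem:loc}
Let $V_1$ and $V_3$ be vector fields and $V_2$ a symmetric matrix field on $\T^3$, all smooth, mean-zero and divergence-free, with $\norm{V_\nu}_{C^4}\lec1$. Then there are smooth fields $U_1,U_2,U_3$ of the same types on $\R\times\R^3$, supported in $\supp X$, such that
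\begin{equation}\label{eqn.U}
\div U_1=0,\qquad\pa_sU_1+\div U_2=0,\qquad\tfrac12\pa_s\tr U_2+\div U_3=0,
\end{equation}
and such that the differences $Y_\nu=U_\nu-X^\nu V_\nu(Ny)$, where $X^\nu$ is the $\nu$th power of $X$, satisfy
\begin{equation}\label{est.U}
|Y_\nu|+N^{-1}|\na_{s,y}Y_\nu|\lec N^{-1},\qquad\nu=1,2,3 .
\end{equation}
\end{lem}

\begin{proof}
We sum over repeated Latin indices. The matrix of operators $\Lambda_{ij}=\delta_{ij}\Delta-\pa_i\pa_j$ satisfies
\[
\pa_i\Lambda_{ij}=0,\qquad\Lambda_{ik}\Lambda_{il}=\Delta\Lambda_{kl},
\]
and it acts as $\Delta$ on divergence-free fields. Let $\Theta_\nu=N^{-4}X^\nu\,(\Delta^{-2}V_\nu)(Ny)$, and define
\begin{align*}
U_1&=\Delta\Lambda\Theta_1,\\
(U_2)_{ij}&=\Lambda_{ik}\Lambda_{jl}(\Theta_2)_{kl}-\pa_s\big(\pa_i(\Lambda\Theta_1)_j+\pa_j(\Lambda\Theta_1)_i\big),\\
U_3&=\Delta\Lambda\Theta_3-\tfrac12\pa_s\na\Lambda_{kl}(\Theta_2)_{kl}.
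\end{align*}
The matrix $U_2$ is symmetric, and the two identities for $\Lambda$ give
\[
\div U_1=0,\qquad\div U_2=-\pa_s\Delta\Lambda\Theta_1,\qquad
\tr U_2=\Delta\Lambda_{kl}(\Theta_2)_{kl},\qquad\div U_3=-\tfrac12\pa_s\Delta\Lambda_{kl}(\Theta_2)_{kl}.
\]
This proves \eqref{eqn.U}.

Every term in the definition of $U_\nu$ contains exactly four derivatives, which we distribute by the Leibniz rule. The terms in which no derivative falls on a power of $X$ add up to $X^\nu V_\nu(Ny)$, because the fields $\Delta^{-2}V_1$, $\Delta^{-2}V_2$, $\Delta^{-2}V_3$ are divergence-free and independent of $s$, and the second is symmetric. Each remaining term is, for some $1\le d\le4$, the product of $N^{-d}$, a derivative of a power of $X$, and a derivative of order $4-d$ of one of these three fields, evaluated at $Ny$. One more derivative costs at most a factor $N$. The Green function of $\T^3$ is integrable, so $\norm{\Delta^{-2}V_\nu}_{C^4}\lec1$, and \eqref{est.U} follows.
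\end{proof}

\subsection{Choice of the weights and the correction}\label{sec:weights}

For each $I$ we define the constants
\begin{equation}\label{def.weights}
\varrho_I=\varrho(z_I),\qquad
A_I=\frac{R(z_I)-a_{q+1}^2\,\I}{a^2},\qquad
b_I=\frac{2\varrho_I^{1/2}\ph(z_I)}{c^4a^3}.
\end{equation}
By \eqref{est.R} and \eqref{est.ph}, $|A_I-\I|+|b_I|\lec1/M$. For large $M$, Lemma \ref{lem:mikado} thus provides two fields $W_I^\pm$. Let $W_I$ be either of them; the sign is irrelevant until Section \ref{sec:bif}. We apply Lemma \ref{lem:loc} to
\[
V_1=\varrho_I^{1/2}W,\qquad V_2=W\otimes W-A_I,\qquad V_3=\tfrac12\varrho_I^{-1/2}\big(|W|^2W-b_I\big),
\qquad\text{where }W=W_I(\cdot+\sigma_I).
\]
In the coordinates \eqref{def.coord} on $Q_I$ we set
\[
n_I=aU_1,\qquad S_I=a^2U_2,\qquad G_I=a^3U_3,
\]
and we extend these fields by zero to smooth fields on $[0,T]\times\T^3$. Since $\mu=a\tau$, the system \eqref{eqn.U} becomes
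\begin{equation}\label{eqn.block}
\div n_I=0,\qquad D_In_I+\div S_I=0,\qquad\tfrac12D_I\tr S_I+\div G_I=0 .
\end{equation}
The new momentum is
\[
m_{q+1}=m+n,\qquad n=\sum_In_I .
\]

\section{Definition of the new errors}

We first return from the frame of each cell to the fixed frame. For this we use the symmetric trilinear map
\[
B(x,y,z)=\tfrac12\big((x\cdot y)z+(y\cdot z)x+(z\cdot x)y\big),\qquad x,y,z\in\R^3,
\]
which satisfies
\begin{equation}\label{id.B}
(x\otimes y+y\otimes x)^\sharp z=2B(x,y,z),\qquad\tfrac12|x|^2x=\tfrac13B(x,x,x).
\end{equation}
Let $H=h+\frac52a_{q+1}^2/\varrho$, and put
\[
\Pi_I=S_I+v_I\otimes n_I+n_I\otimes v_I,\qquad
F_I=G_I+S_I^\sharp v_I+B(v_I,v_I,n_I)+H(z_I)\,n_I .
\]
Since $v_I$ is constant, \eqref{eqn.block} gives $\pa_tn_I+\div\Pi_I=D_In_I+\div S_I=0$. Next, let $E_I=\frac12\tr\Pi_I=\frac12\tr S_I+v_I\cdot n_I$. Then $F_I$ is the sum of $E_Iv_I+S_Iv_I+G_I$ and a constant multiple of the divergence-free field $n_I$. Hence
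\[
\pa_tE_I+\div F_I=\left(\tfrac12D_I\tr S_I+\div G_I\right)+v_I\cdot(D_In_I+\div S_I)=0 .
\]
Thus $(n_I,\Pi_I,F_I)$ solves the homogeneous version of \eqref{app.eq}. If $\Pi$ and $F$ are the fluxes of $(m,R,\ph)$, then $m_{q+1}$ solves \eqref{app.eq} with the fluxes
\[
\Pi_{q+1}=\Pi+\sum_I\Pi_I,\qquad F_{q+1}=F+\sum_IF_I .
\]
We define $R_{q+1}$ and $\ph_{q+1}$ from these by \eqref{def.flux}, so that $(m_{q+1},R_{q+1},\ph_{q+1})$ is an Euler-Reynolds flow. It remains to compute them. We write $d_I=u-v_I$.

\subsection{New Reynolds stress}

As $u_{q+1}=u+n/\varrho$, we have
\[
\varrho u_{q+1}\otimes u_{q+1}=\varrho u\otimes u+u\otimes n+n\otimes u+\frac{n\otimes n}\varrho .
\]
Subtracting this from $\Pi_{q+1}$, we obtain
\begin{equation}\label{new.R}
R_{q+1}=\left(R-\frac{n\otimes n}\varrho+\sum_IS_I\right)-\sum_I(d_I\otimes n_I+n_I\otimes d_I).
\end{equation}

\subsection{New current}

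By \eqref{id.B} and \eqref{new.R},
\begin{align*}
\tfrac12|u_{q+1}|^2m_{q+1}-\tfrac12|u|^2m&=B(u,u,n)+\frac{B(u,n,n)}\varrho+\frac{|n|^2n}{2\varrho^2},\\
R_{q+1}^\sharp u_{q+1}-R^\sharp u&=\frac{R_{q+1}^\sharp n}\varrho-\frac{B(n,n,u)}\varrho+\sum_I\left(S_I^\sharp u-2B(d_I,n_I,u)\right).
\end{align*}
We add these identities and use $B(u,u,n_I)-2B(d_I,u,n_I)=B(v_I,v_I,n_I)-B(d_I,d_I,n_I)$. In view of \eqref{def.flux}, this gives
\[
F_{q+1}-F=\ph_{q+1}-\ph+\frac{|n|^2n}{2\varrho^2}+\frac{R_{q+1}^\sharp n}\varrho
+\sum_I\left(S_I^\sharp u+B(v_I,v_I,n_I)-B(d_I,d_I,n_I)+hn_I\right).
\]
The left-hand side equals $\sum_IF_I$. Since $\I^\sharp=\frac52\I$, we conclude that
\begin{equation}\label{new.ph}
\begin{split}
\ph_{q+1}={}&\left(\ph-\frac{|n|^2n}{2\varrho^2}+\sum_IG_I\right)-\frac{(R_{q+1}-a_{q+1}^2\,\I)^\sharp\,n}\varrho\\
&+\sum_I\left(B(d_I,d_I,n_I)-S_I^\sharp d_I+\big(H(z_I)-H\big)n_I\right).
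\end{split}
\end{equation}

\section{Estimates on the correction and the new errors}

We estimate a function and its first derivatives at the same time. For a number $\kappa>0$, we write
\[
g=\cO(\kappa)\qquad\text{if}\qquad|g|+N^{-1}[g]\lec\kappa .
\]
By the Leibniz rule, $\cO(\kappa)\,\cO(\kappa')=\cO(\kappa\kappa')$. By Lemma \ref{lem:overlap}, if each $g_I$ is supported in $Q_I$ and is $\cO(\kappa)$ there, then $\sum_Ig_I=\cO(\kappa)$.

\subsection{Preliminary estimates}

The bounds \eqref{est.R}, \eqref{est.ph} and Lemma \ref{lem:cell} give $R=\cO(a^2)$, $\ph=\cO(a^3)$ and $\varrho^\alpha=\cO(1)$ for $|\alpha|\le2$. Since $\eta\le1/N$, the same lemma shows that on $Q_I$
\begin{equation}\label{est.frozen}
\begin{gathered}
\varrho^\alpha-\varrho_I^\alpha=\cO(1/N),\qquad d_I=\cO(a/N),\qquad H-H(z_I)=\cO(a^2/N),\\
R-R(z_I)=\cO(a^2/N),\qquad\ph-\ph(z_I)=\cO(a^3/N).
\end{gathered}
\end{equation}
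By \eqref{est.coord} we have $[\chi_I]\lec1$, so Lemmas \ref{lem:overlap} and \ref{lem:partition} give
\begin{equation}\label{est.partition}
\sum_I\chi_I^2=1+\cO(1/N),\qquad\sum_I\chi_I^3=c^4+\cO(1/N).
\end{equation}

\subsection{Estimates on the momentum correction}

\begin{prop}\label{p:correction}
We have $n_I=\cO(a)$, $n=\cO(a)$, $S_I=\cO(a^2)$, and
\begin{equation}\label{est.cancel}
R-\frac{n\otimes n}\varrho+\sum_IS_I=a_{q+1}^2\,\I+\cO(a^2/N),\qquad
\ph-\frac{|n|^2n}{2\varrho^2}+\sum_IG_I=\cO(a^3/N).
\end{equation}
\end{prop}

\begin{proof}
Let $w_I=\chi_IW_I(\xi_I)$ and $w=\sum_Iw_I$. By \eqref{est.coord}, both are $\cO(1)$. The bounds \eqref{est.U} and \eqref{est.coord}, together with \eqref{def.weights}, give
\begin{equation}\label{rep.block}
\begin{split}
n_I&=a\varrho_I^{1/2}w_I+\cO(a/N),\\
S_I&=a^2w_I\otimes w_I-\chi_I^2\big(R(z_I)-a_{q+1}^2\,\I\big)+\cO(a^2/N),\\
G_I&=\tfrac12a^3\varrho_I^{-1/2}|w_I|^2w_I-c^{-4}\chi_I^3\,\ph(z_I)+\cO(a^3/N),
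\end{split}
\end{equation}
where all the terms are supported in $Q_I$. This proves the first three claims.

By \eqref{est.frozen}, we may replace $\varrho_I$, $R(z_I)$, $\ph(z_I)$ in \eqref{rep.block} by $\varrho$, $R$, $\ph$. By Lemma \ref{lem:shifts}, at most one $w_I$ is nonzero at any point. Summing over $I$ and using \eqref{est.partition}, we therefore get
\begin{align*}
n&=a\varrho^{1/2}w+\cO(a/N),\\
\sum_IS_I&=a^2w\otimes w-R+a_{q+1}^2\,\I+\cO(a^2/N),\\
\sum_IG_I&=\tfrac12a^3\varrho^{-1/2}|w|^2w-\ph+\cO(a^3/N).
\end{align*}
The first line implies
\[
\frac{n\otimes n}\varrho=a^2w\otimes w+\cO(a^2/N),\qquad
\frac{|n|^2n}{2\varrho^2}=\tfrac12a^3\varrho^{-1/2}|w|^2w+\cO(a^3/N),
\]
and \eqref{est.cancel} follows.
\end{proof}

\subsection{Estimates on the Reynolds stress and the current}

\begin{prop}\label{p:errors}
We have $R_{q+1}-a_{q+1}^2\,\I=\cO(a^2/N)$ and $\ph_{q+1}=\cO(a^3/N)$.
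\end{prop}

\begin{proof}
The first brackets in \eqref{new.R} and \eqref{new.ph} are estimated in \eqref{est.cancel}. By \eqref{est.frozen} and Proposition \ref{p:correction}, $d_I\otimes n_I=\cO(a^2/N)$, which gives the claim for $R_{q+1}$. The second term in \eqref{new.ph} is then $\cO(a^2/N)\,\cO(a)$. Finally, $B(d_I,d_I,n_I)$, $S_I^\sharp d_I$ and $(H(z_I)-H)n_I$ are supported in $Q_I$, and each of them is $\cO(a^3/N)$ by \eqref{est.frozen}.
\end{proof}

\section{Proofs of the key inductive propositions}

\subsection{Proof of Proposition \ref{p:ind}}

Recall that $a=La_{q+1}$ and $N=M^2L^3$. By Proposition \ref{p:errors},
\[
|R_{q+1}-a_{q+1}^2\,\I|\lec\frac{a^2}N\le\frac{a_{q+1}^2}{M^2},\qquad
|\ph_{q+1}|\lec\frac{a^3}N=\frac{a_{q+1}^3}{M^2},
\]
and also $[R_{q+1}]_q\lec a^2$ and $[\ph_{q+1}]_q\lec a^3$. Now $D_{t,q+1}=D_t+\varrho^{-1}n\cdot\na$ with $\tau|n|\lec\mu$, and
\[
\frac{\mu_{q+1}}\mu\le\frac{\tau_{q+1}}\tau=\frac LK=\eta^2 .
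\]
Hence $[g]_{q+1}\lec\eta^2[g]_q$ for every $g$. As $\eta L^3=M^{-3}$, we obtain
\[
[R_{q+1}]_{q+1}\lec\eta^2a^2\le\frac{\eta a_{q+1}^2}{M^3},\qquad
[\ph_{q+1}]_{q+1}\lec\eta^2a^3=\frac{\eta a_{q+1}^3}{M^3}.
\]
Next, $u_{q+1}=u+n/\varrho$ with $n/\varrho=\cO(a)$, so that
\[
\mu_{q+1}|\na u_{q+1}|\lec\frac{Na}K=\frac{\eta a_{q+1}}M .
\]
Each of these five bounds is better than the required one by at least a factor $M$, which absorbs the implicit constant when $M$ is large. For large $M$, the estimate $n=\cO(a)$ also gives \eqref{cauchy} and $|n/\varrho|\le Ma$. Therefore
\[
|u_{q+1}|\le M(3a_0-a)\le M(3a_0-2a_{q+1}).
\]
This completes the proof of \eqref{est.u}--\eqref{est.ph} for $q+1$. \qed

\subsection{Proof of Proposition \ref{p:bif}}\label{sec:bif}

Choose the shifts by Lemma \ref{lem:shifts}; they do not depend on the signs in Section \ref{sec:weights}. Let $J=(0,0)$, which is not an initial index. We define the two successors by taking $W_J=W_J^\pm$, and $W_I=W_I^+$ for all $I\ne J$.

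By \eqref{rep.block}, in the coordinates of $Q_J$,
\[
m_{q+1}^+-m_{q+1}^-=a\varrho_J^{1/2}X(s,y)\,(W_J^+-W_J^-)(Ny+\sigma_J)+\cO(a/N).
\]
Since $6\tau\le T$, these coordinates cover all of $\supp X$. Start from a maximum point of $|X|$, and change each coordinate of $y$ by at most $1/N$ so that $Ny+\sigma_J$ becomes a maximum point of $|W_J^+-W_J^-|$. For large $M$, we still have $|X|\ge\frac12\max|X|$ at the new point, and hence
\[
\norm{m_{q+1}^+-m_{q+1}^-}_{C^0}\ge\tfrac14\,a\,\varrho_J^{1/2}\max|X|\ge\frac aM .
\]
This proves (i).

If $I$ is not initial, then $n_I$, $S_I$ and $G_I$ vanish at $t=0$. If $I$ is initial, then $t_I=0$. In that case $v_I$, $A_I$, $b_I$ and $\sigma_I$, and with them $n_I$, $S_I$ and $G_I$, are determined by the values of $(m,R,\ph)$ at $t=0$. The formulas \eqref{new.R} and \eqref{new.ph} are pointwise and contain no derivatives. It follows that the values of $(m_{q+1}^\pm,R_{q+1}^\pm,\ph_{q+1}^\pm)$ at $t=0$ do not depend on the sign, and are determined by those of $(m,R,\ph)$ at $t=0$. This proves (ii). \qed

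\end{document}
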